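# Origin and range of the instantaneous fluctuation relation in soft particulate flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheared grains, foams and emulsions occasionally return power to the forces that drive them. Simulations suggest that the instantaneous power $p$ in a strip of such a flow obeys $\ln[P(p)/P(-p)]=\beta p$, but this relation has remained a conjecture. Here we prove it for long strips, starting from Newton's equations for dissipative soft disks with random initial data, at any density and after any finite strain. In a strip of length $L$ it holds for $|p|\ll L^{2/3}$, a range that contains almost all negative events. The slope is independent of $L$ and is fixed by the more likely of two mechanisms, reversal of the stress or of the velocity gradient, unless they are tied. For steady flows with independent binary collisions, we show why the resulting effective temperature is proportional to the kinetic one. We also prove that for equal masses the relation cannot be exact in these flows.

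## Introduction

Flows of soft athermal particles fluctuate so strongly that a whole layer of material can briefly do work on its surroundings. No thermal bath sets the scale of these events, and the dynamics has no time-reversal symmetry to constrain them.

Rahbari, Saberi, Park and Vollmer [1] nevertheless found a simple law in simulations of sheared disks. They conjectured that the instantaneous local power satisfies the fluctuation relation (FR)

$$\ln\frac{P(p)}{P(-p)}=\beta p,\qquad \beta=\frac{\tau}{T_e},\tag{1}$$

where $\tau$ is an elastic time. Their effective temperature $T_e$ was nearly independent of system size. In the fluid state it matched the granular temperature $T_g$ for $\tau=0.28$. Negative power came from reversed stress below jamming and from reversed velocity gradients above it. They left a rigorous treatment of Eq. (1) as an open problem. The relation has since been observed for frictional disks [2], but we know of no derivation for either system.

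Here we prove Eq. (1) as a limit law for long strips, together with its leading correction and a formula for $\beta$. The proof needs no time averaging, linear response or Gaussian statistics, and it explains why the two mechanisms exclude each other. We then treat the steady collisional fluid, where we compute $\tau$ and show that Eq. (1) is not an identity.

## Results

**Injected power in a strip.** We consider frictionless bidisperse disks sheared along $x$ at rate $\dot\gamma$. Their peculiar velocities are $\mathbf c_i=\dot{\mathbf r}_i-\dot\gamma y_i\mathbf e_x$. A pair with contact distance $d_{ij}$ has overlap $\xi_{ij}=(d_{ij}-|\mathbf r_{ij}|)_+$ and interacts through the linear spring and dashpot of Ref. [1],

$$\mathbf F_{ij}=(Y\xi_{ij}+\gamma\dot\xi_{ij})\,\mathbf n(\mathbf r_{ij}).\tag{2}$$

To define the force when two centres coincide, we take $\mathbf n(\mathbf r)=h(|\mathbf r|)\,\mathbf r/|\mathbf r|$ to be smooth. Here $0<h\le1$ away from the origin, and $h=1$ beyond an arbitrarily small radius.

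In a strip of width $w$ and integer length $L$, the shear stress $\sigma$ and the velocity difference $\delta v$ are

$$L\sigma=-\frac12\sum_{i\ne j}b_L(x_i)A(y_i)\,x_{ij}F^y_{ij},\qquad L\,\delta v=L\dot\gamma w+\sum_i b_L(x_i)B(y_i)\,c_i^x .\tag{3}$$

The function $b_L(x)=\sum_{j=0}^{L-1}(1-|x-j|)_+$ selects the length of the strip. The weight $A\ge0$ averages across it, and $B$ subtracts a lower layer from an upper one. Both are Lipschitz and compactly supported, and $AB$ is not identically zero. In the measured stress only, we multiply the dashpot term by $\min(1,\xi_{ij}/\xi_0)$, with $\xi_0>0$ arbitrarily small, so that the measurement is continuous. The injected power is

$$p=L\,\sigma\,\delta v .$$

We write $P(p)$ for the probability of a bin of fixed width centred at $p$.

**Two costs of reversal.** We call an ensemble of snapshots *short-range* if

$$\mathbf X\equiv L(\sigma,\delta v)=\sum_{j=0}^{L-1}\mathbf f(\mathsf T^j\omega).\tag{4}$$

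Here $\omega=(\omega_j)_{j\in\mathbb Z}$ is a sequence of independent, identically distributed variables, whose law has full support on a compact connected metric space. The map $\mathsf T$ is the shift, and $\mathbf f$ is Hölder continuous for the distance $\sum_j2^{-|j|}d(\omega_j,\omega'_j)$. The ensemble *admits reversals* if the averages of $\mathbf f$ over periodic sequences visit all four open quadrants. Theorem 2 derives both properties from the dynamics.

For such an ensemble the function

$$\Lambda(\mathbf z)=\lim_{L\to\infty}L^{-1}\ln\langle e^{\mathbf z\cdot\mathbf X}\rangle$$

is analytic, strictly convex and divergent at infinity (see Methods). Let $z_\sigma$ minimize $\Lambda(z,0)$, and let $z_v$ minimize $\Lambda(0,z)$. Define

$$\begin{aligned}I_\sigma&=-\Lambda(z_\sigma,0),& v_*&=\partial_2\Lambda(z_\sigma,0),\\ I_v&=-\Lambda(0,z_v),&\sigma_*&=\partial_1\Lambda(0,z_v).\end{aligned}$$

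Thus $I_\sigma$ is the cost per unit length of bringing the stress to zero, and $v_*$ is the typical velocity difference when that happens. The pair $I_v,\sigma_*$ has the same meaning with the roles exchanged.

**Fluctuation relation.** The smaller cost determines the statistics of negative power.

**Theorem 1.** *Consider a short-range ensemble that admits reversals. Suppose that $\sigma$ and $\delta v$ have positive means and that $I_\sigma\ne I_v$. Put $I_*=\min(I_\sigma,I_v)$ and*

$$\beta=\begin{cases}-2z_\sigma/v_*,& I_\sigma<I_v,\\ -2z_v/\sigma_*,& I_v<I_\sigma.\end{cases}\tag{5}$$

*Then $\beta>0$, and the following hold as $L\to\infty$.*

*(i) For some $\varepsilon>0$, uniformly in $|p|\le\varepsilon L$,*

$$P(p)=[C(p/L)+o(1)]\,L^{-1/2}e^{-LJ(p/L)}.\tag{6}$$

*Here $C$ is positive and continuous, and $J$ is analytic with $J(0)=I_*$ and $J'(0)=-\beta/2$. Consequently, for $p=o(L)$,*

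$$\ln\frac{P(p)}{P(-p)}=\beta p-\frac{J'''(0)}{3}\frac{p^3}{L^2}+O\!\left(\frac{|p|^5}{L^4}\right)+o(1).\tag{7}$$

*(ii) The probability of negative power is asymptotic to a constant times $L^{-1/2}e^{-LI_*}$. The mechanism with the larger cost contributes an exponentially small fraction of it.*

*(iii) Given $p<0$, the law of $|p|$ converges to an exponential law with mean $2/\beta$.*

Equation (1) therefore holds with vanishing absolute error for $|p|\ll L^{2/3}$, and this range is sharp when $J'''(0)\neq0$. By (iii), it contains a fraction $1-o(1)$ of all negative events. The temperature $T_e=\tau/\beta$ depends on neither $L$ nor the bin width. It can be measured without a fit, as $\tau/2$ times the mean magnitude of a negative event.

Statement (ii) gives the mutual exclusion seen in Ref. [1]. Suppose also that $I_\sigma$ rises and $I_v$ falls with the packing fraction $\phi$, as those data suggest. Then negative power is rarest where the costs cross, and at that same density $T_e$ changes from one branch of Eq. (5) to the other.

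**Snapshots generated by Newton's equations.** Tile the plane with square cells whose side is more than twice every disk diameter and more than twice the height of the band supporting $A$ and $B$. We use this side as the unit of length. Place the same collection of disks in every cell, at independent uniform positions. Give them independent peculiar velocities from a law whose support is $|\mathbf c|\le V$, such as a truncated Maxwellian. Any packing fraction can be prepared in this way.

**Theorem 2.** *Fix any $\phi,\dot\gamma,Y,\gamma,V>0$ and any time $t$. The dynamics in Lees–Edwards boxes converges as the box size tends to infinity, and the limiting ensemble at time $t$ is short-range. It admits reversals for all sufficiently large $V$.*

Theorem 1 thus applies to the interacting many-body system on both sides of jamming, whenever the two means are positive and the costs differ. The strain $\dot\gamma t$ may be arbitrarily large. The threshold on $V$ may depend on $t$, and serves only to guarantee that reversals can occur.

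**Effective and kinetic temperatures.** We now turn to steady flow below jamming, with a collision duration $t_c\ll1/\dot\gamma$. Contacts present at the same instant are then far apart. We adopt the *collisional model*, in which contacts are binary and form a Poisson process. The velocity difference averages over many more particles than are in contact, so it is set to $\dot\gamma w$. The velocities of two collision partners may be correlated.

Let $g\,\psi(g,\theta)\,dg\,d\theta$ be the rate per unit area of collisions with impact speed $g$ and line of centres at angle $\theta$, taken modulo $\pi$. Sums over pair types are implicit. At age $s$ a collision exerts the force $gF(s)$, where $F$ is the pulse for unit impact speed. It contributes to $p$ the amount

$$x=g\,g_0(\theta)\,F(s),\qquad g_0=-\dot\gamma d\sin\theta\cos\theta .\tag{8}$$

Let $\nu(dx)$ be the image of $g\psi\,dg\,d\theta\,ds$ under Eq. (8), with $0<s<t_c$. Then

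$$\langle e^{zp}\rangle=e^{LwK(z)},\qquad K(z)=\int(e^{zx}-1)\,\nu(dx).$$

Suppose that $K$ has a minimum in the interior of its domain. Exponential tilting and the local limit theorem for independent sums [3] again give Eqs. (6) and (7), with $J$ the Legendre transform of $wK$. The slope solves

$$\int x\,e^{-\beta x/2}\,\nu(dx)=0.\tag{9}$$

In a steady flow of rigid disks, $\dot\gamma$ only sets the unit of time. Hence $g$, $g_0$ and $\sqrt{T_g}$ are all proportional to $\dot\gamma$, where $T_g=\langle m|\mathbf c|^2\rangle/2$. For reduced mass $\mu$, the pulse is $\mu/t_c$ times a function of $s/t_c$ and the restitution coefficient $e_r$. The normalized law of $xt_c/T_g$ is therefore independent of $\dot\gamma$ and $t_c$. At fixed composition, Eq. (9) gives

$$\beta T_g=t_c\,\Theta(\phi,e_r)\tag{10}$$

with a dimensionless function $\Theta$. This is why $T_e\propto T_g$, and why the time in Eq. (1) is an elastic time rather than $1/\dot\gamma$. The same scaling gives $I_\sigma=-wK(-\beta/2)\propto\dot\gamma t_c$, so negative events become more frequent under slower shear, as observed.

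We can evaluate $\Theta$ at leading order for nearly elastic disks. Energy balance then makes $\beta x$ of order $\sqrt{1-e_r}$, and Eq. (9) reduces to $\beta=2\int x\,d\nu/\int x^2d\nu$. The first moment is $\eta\dot\gamma^2$, where $\eta$ is the contact part of the viscosity. The second moment can be evaluated in equilibrium, where

$$\langle g^2\rangle=\frac{2T_g}{\mu},\qquad\langle g_0^2\rangle=\frac{\dot\gamma^2d^2}{8},\qquad F(s)=\frac{\pi\mu}{t_c}\sin\frac{\pi s}{t_c}.$$

For one species with collision rate $\Gamma$ per unit area, this gives $\int x^2d\nu=\pi^2\Gamma\mu d^2\dot\gamma^2T_g/(8t_c)$. Hence

$$\Theta=\frac{8}{\pi^2}\frac{\eta}{\eta_\infty},\qquad\eta_\infty=\frac12\Gamma\mu d^2 .\tag{11}$$

For an estimate we use the Enskog result $\eta/\eta_\infty=1+(\pi/8)(1+1/G)$ [4], with $G=\phi(1-7\phi/16)/(1-\phi)^2$ [5]. It gives $\Theta=1.19$ at $\phi=0.7$ and $\Theta=1.15$ at $\phi=0.8$, so the dependence on density is weak. In the units of Ref. [1], a disk of mean diameter has $m=\pi/4$, and $Y=100$ gives $t_c=0.197$. Then $T_e=T_g$ requires $\tau\approx0.23$, against the fitted value $0.28$. This estimate has no adjustable parameter, although it ignores bidispersity and uses Enskog theory at high density.

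**Absence of an exact relation.** One might hope that the corrections in Eq. (7) cancel in a steady state. The shape of the force pulse prevents this.

**Theorem 3.** *In the collisional model let $0<e_r<1$, and let the mean power be finite and nonzero. Suppose that $\psi$ is Lipschitz in $\theta$, with a constant that is bounded and rapidly decreasing in $g$. Assume one of the following.*

*(a) The force is Eq. (2), and the masses are equal.*

*(b) The force is cut off when it would become attractive, and the masses are arbitrary. For each pair type, $\psi$ has the Enskog form $\mathrm{const}\times H_\theta(g-g_0)$, where $H_\theta$ is any positive even probability density.*

*Then there are no $L$ and $\beta$ for which the law of $p$ satisfies $P(dp)=e^{\beta p}P(-dp)$. When $K$ has an interior minimum, $J(-u)-J(u)$ is not linear on any interval around zero.*

Case (a) assumes neither molecular chaos nor a particular velocity distribution. For unequal masses it applies to the power carried by each pair type separately. Case (b) shows that the failure is not an artefact of the brief attraction at the end of a dashpot collision [6].

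## Discussion

The theorem of Gallavotti and Cohen [7] and its local versions [8, 9] concern time averages and rest on time reversal. Equation (1) has a different origin: a negative event in a long strip only just crosses zero, so it probes a single slope of the rate function. Aumaître et al. [10] pointed out that a smooth large-deviation function can produce such an apparent FR for time-averaged power. We build on their idea. What is added here is a proof of that smoothness for snapshots of a Newtonian flow, control of the probabilities to relative error $o(1)$, and the selection between two mechanisms.

An exact instantaneous relation is known when the power is a product of two centred, correlated Gaussian variables [11, 12]. That setting does not describe a sheared strip, where both factors have nonzero means. Puglisi et al. [13] used Poisson sums to account for an apparent FR in a vibrated granular gas. Our collisional model is of the same kind, but it resolves the force during each contact. Equations (10) and (11) and Theorem 3 depend on that resolution.

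Several questions remain open. Theorem 2 concerns smoothed measurements and takes the large-size limit at fixed strain. We have not proved that the steady state at infinite strain is short-range, so our statements about steady flow rest either on that property or on the collisional model. Nor have we proved that the costs cross at the jamming density. On the gradient branch, Eq. (5) gives $T_e=\tau\sigma_*/(2|z_v|)$. This is consistent with the stress-like plateau of Ref. [1], but we have not derived its limit as $\dot\gamma\to0$.

## Methods

**Local estimate.** Consider a short-range ensemble that admits reversals, and let $I$ be the Legendre transform of $\Lambda$. We show that $\Lambda$ is analytic with positive definite Hessian. We also show that, for every fixed square $Q$ and $\mathbf a=\nabla\Lambda(\mathbf z)$,

$$\Pr(\mathbf X-L\mathbf a\in Q)=\frac{C_0(\mathbf z)+o(1)}{L}\,e^{-LI(\mathbf a)}\int_Qe^{-\mathbf z\cdot\mathbf y}\,d\mathbf y .\tag{12}$$

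The estimate is uniform for bounded $\mathbf z$, and $C_0$ is positive and continuous. We follow the spectral method of Refs. [14, 15].

First let $\mathbf f$ depend only on $\omega_j$ with $j\ge0$. Define

$$\mathcal L_{\mathbf z}\varphi(\omega)=\big\langle e^{\mathbf z\cdot\mathbf f(\omega_*\omega)}\varphi(\omega_*\omega)\big\rangle_{\omega_*},$$

where the average is over one prepended variable $\omega_*$. Then $\langle e^{\mathbf z\cdot\mathbf X}\rangle=\langle\mathcal L_{\mathbf z}^L1\rangle$. We use the Ruelle–Perron–Frobenius theorem for a compact alphabet with a fully supported law [16]. It states that, for real $\mathbf z$, this operator on Hölder functions has a simple positive eigenvalue with a positive eigenfunction $\Psi$, and that the rest of its spectrum lies in a strictly smaller disk. The eigenvalue is $e^{\Lambda(\mathbf z)}$. Near real arguments, analytic perturbation gives

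$$\langle e^{\mathbf z\cdot\mathbf X}\rangle=e^{L\Lambda(\mathbf z)}[c(\mathbf z)+O(\varrho^L)],\qquad\varrho<1,\tag{13}$$

with $\Lambda$ and $c$ analytic, and $c>0$ for real $\mathbf z$.

For real $\mathbf k\neq0$, put $\mathcal N_{\mathbf k}\varphi=e^{-\Lambda(\mathbf z)}\Psi^{-1}\mathcal L_{\mathbf z+i\mathbf k}(\Psi\varphi)$. We claim that its spectral radius is below one. It does not increase the supremum norm. Since prepending a variable halves distances, the Hölder seminorm obeys

$$|\mathcal N_{\mathbf k}^n\varphi|_H\le C\|\varphi\|_\infty+\varrho_1^n|\varphi|_H,\qquad\varrho_1<1.$$

By the Ionescu Tulcea–Marinescu theorem [15], spectral radius one would therefore give an eigenfunction $\mathcal N_{\mathbf k}\varphi=\lambda\varphi$ with $|\lambda|=1$.

Now $|\varphi|\le\mathcal N_0|\varphi|$, and $\mathcal N_0$ averages over all preimages under $\mathsf T$. The set where $|\varphi|$ is maximal thus contains its own preimages and is dense. Hence $|\varphi|$ is constant, and equality in the triangle inequality gives

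$$e^{i\mathbf k\cdot\mathbf f}\varphi=\lambda\,\varphi\circ\mathsf T.$$

On sequences of period $n$, the sum of $\mathbf k\cdot\mathbf f$ over a period is then fixed modulo $2\pi$. These sequences form a connected set that contains the constant sequences. All periodic averages of $\mathbf k\cdot\mathbf f$ are therefore equal. This is impossible, because a line cannot meet four open quadrants.

The Hessian is treated similarly. Let $f_0$ be $\mathbf k\cdot\mathbf f$ minus its mean in the invariant measure of $\mathcal N_0$, which has full support. With $\zeta=\sum_{n\ge1}\mathcal N_0^nf_0$, the function $f_0+\zeta-\zeta\circ\mathsf T$ is annihilated by $\mathcal N_0$. Its mean square is therefore the asymptotic variance $\mathbf k\cdot\Lambda''\mathbf k$. If this vanished, all periodic averages of $\mathbf k\cdot\mathbf f$ would again be equal.

Under the law tilted by $e^{\mathbf z\cdot\mathbf X}$, Eq. (13) makes the characteristic function of $\mathbf X-L\mathbf a$ asymptotically Gaussian near $\mathbf k=0$, with covariance $L\Lambda''$. The spectral bound makes it exponentially small on compact sets of $\mathbf k\ne0$. Both statements are uniform for bounded $\mathbf z$. Fourier inversion gives the local limit theorem [14, 15], and undoing the tilt gives Eq. (12) with $C_0=c/(2\pi\sqrt{\det\Lambda''})$.

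For general $\mathbf f$, Sinai's lemma [16, 17] gives $\mathbf f=\mathbf f^++\boldsymbol\zeta-\boldsymbol\zeta\circ\mathsf T$, with both functions Hölder and $\mathbf f^+$ one-sided. Freeze the coordinates $j<-n$ in $\boldsymbol\zeta$. This changes $\mathbf X$ by an amount that tends to zero as $n\to\infty$, uniformly in $L$. It leaves $\Lambda$ and all periodic averages unchanged, and a shift by $n$ makes the function one-sided. The corresponding prefactors converge locally uniformly. Bracketing $Q$ between slightly smaller and larger squares proves Eq. (12).

Finally, take a periodic sequence with average $\bar{\mathbf a}$. Following it to fixed accuracy along the strip has probability at least $e^{-CL}$. So for each $\varepsilon>0$,

$$\Lambda(\mathbf z)\ge\mathbf z\cdot\bar{\mathbf a}-\varepsilon|\mathbf z|-C_\varepsilon.$$

Choosing one such average in each quadrant shows that $\Lambda\to\infty$ as $|\mathbf z|\to\infty$.

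**Proof of Theorem 1.** Positive means and strict convexity give $z_\sigma,z_v<0$. By symmetry we may assume $I_\sigma<I_v$. The definition of $I$ gives

$$I(\mathbf a)\ge I_\sigma+z_\sigma a_1,\qquad I(\mathbf a)\ge I_v+z_va_2 .$$

The first inequality is an equality only at $\mathbf a_*=(0,v_*)$. Evaluating the second at this point shows that $v_*>0$, so $\beta>0$. Together they show that $\mathbf a_*$ is the unique minimizer of $I$ on $\{a_1a_2\le0\}$.

For small $u$, define

$$J(u)=\min_{v\text{ near }v_*}I(u/v,v).$$

At $u=0$ the minimum is nondegenerate, because $I''=(\Lambda'')^{-1}$. The implicit function theorem makes $J$ analytic, with $J(0)=I_\sigma$ and $J'(0)=z_\sigma/v_*=-\beta/2$.

Fix a small neighbourhood $\mathcal U$ of $\mathbf a_*$. The values of $\mathbf X/L$ lie in a compact set, and $I$ is lower semicontinuous. Hence there are $\varepsilon,\delta>0$ such that $I\ge I_\sigma+2\delta$ on the part of this set outside $\mathcal U$ where $|a_1a_2|\le2\varepsilon$. We may also arrange that $J\le I_\sigma+\delta$ on $[-2\varepsilon,2\varepsilon]$. By Chernoff bounds on a finite cover, that part contributes negligibly to Eq. (6).

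Cover $L\mathcal U$ by squares of small fixed side $\ell$. By Eq. (12), each square has asymptotically the probability assigned to it by the density $C_0L^{-1}e^{-LI(\mathbf X/L)}$. The power $X_1X_2/L$ varies by only $O(\ell)$ across a square. So $P(p)$ is bracketed by the integrals of this density over bins widened and narrowed by $O(\ell)$. The substitution $X_1=p'/v$, $X_2=Lv$ turns each integral into

$$\int_{\rm bin}dp'\int\frac{dv}{v}\,C_0\exp\!\left[-LI\!\left(\frac{p'}{Lv},v\right)\right].$$

Apply Laplace's method in $v$, and use $LJ(p'/L)=LJ(p/L)+J'(p/L)(p'-p)+O(1/L)$ within the bin. Letting $L\to\infty$ and then $\ell\to0$ proves Eq. (6). Taylor expansion gives Eq. (7).

For $-\varepsilon\le u\le0$ and small $\varepsilon$, we have $J(u)\ge I_\sigma+\beta|u|/4$. We may therefore sum Eq. (6) over negative bins by dominated convergence. The region $p<-\varepsilon L$ is exponentially negligible, by uniqueness of the minimizer. The limiting bin weights are proportional to $e^{\beta p/2}$ for every bin width, which proves (iii) and the first part of (ii). The rest of (ii) follows from $\Pr(\delta v\le0)\le\langle e^{z_vX_2}\rangle=e^{-LI_v+o(L)}$. ∎

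**Proof of Theorem 2.** Constants below may depend on the parameters and the final time, but not on the box size or the initial data. We use sheared coordinates and modified momenta,

$$\mathbf q_i=\mathbf r_i-\dot\gamma ty_i\mathbf e_x,\qquad\boldsymbol\pi_i=m_i\mathbf c_i-\gamma\sum_j\xi_{ij}\mathbf n_{ij}.$$

They obey

$$\dot{\mathbf q}_i=\mathbf c_i-\dot\gamma t\,c_i^y\mathbf e_x,\qquad\dot{\boldsymbol\pi}_i=\sum_j\xi_{ij}(Y\mathbf n_{ij}-\gamma\dot{\mathbf n}_{ij})-m_i\dot\gamma c_i^y\mathbf e_x ,\tag{14}$$

where $\dot{\mathbf n}_{ij}=(\dot{\mathbf r}_{ij}\cdot\nabla)\mathbf n$. This change of variables removes the jump of the dashpot force at contact. A Lees–Edwards box is a configuration periodic in $\mathbf q$. For such a configuration, Eq. (14) is a finite, locally Lipschitz system with at most linear growth. It has a unique solution for all positive and negative times.

*Step 1: uniform bounds.* We adapt the local energy method of Fritz and Dobrushin [18] to shear and dissipation. Let $U_{ij}\ge0$ be the elastic energy, and let $N_i$ count the disks within one maximal diameter of disk $i$. Put

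$$E_i=1+\frac12m_i|\mathbf c_i|^2+\frac12\sum_jU_{ij},\qquad Z=\sup_i(|\mathbf c_i|+N_i).$$

For a centre $\mathbf q_0$ and a radius $R(t)$, introduce

$$\chi_i=\frac1{1+e^{|\mathbf q_i-\mathbf q_0|-R}},\qquad\chi_i'=\chi_i(1-\chi_i),\qquad\mathcal E=\sum_i\chi_iE_i .$$

Both weights change by a bounded factor over a bounded distance. Moreover, $\dot\chi_i\le(\dot R+CZ)\chi_i'$, and $|\chi_i-\chi_j|\le C\chi'_i$ for touching disks.

A sufficiently small square containing $n$ disks carries $\sum E_i\ge n^2/C$, since every pair in it overlaps strongly. Using $2nn'\le n^2+n'^2$ for nearby squares, we obtain

$$\sum_i\chi_iN_i\le C\mathcal E.\tag{15}$$

In $\sum_i\chi_i\dot E_i$, the term $-\dot\gamma\sum_i\chi_im_ic_i^xc_i^y$ is at most $C\mathcal E$. Each contact contributes

$$\frac{\chi_i+\chi_j}{2}\left(-\gamma h\dot\xi_{ij}^2-\dot\gamma y_{ij}F^x_{ij}\right)+\frac{\chi_i-\chi_j}{2}\,\mathbf F_{ij}\cdot(\mathbf c_i+\mathbf c_j).$$

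Since $|F^x_{ij}|\le Ch(1+|\dot\xi_{ij}|)$, completing the square bounds the first bracket from above by a constant. By Eq. (15), these terms sum to at most $C\mathcal E$. The second term is at most $C(\chi_i'E_i+\chi_j'E_j)$, and each disk has at most $Z$ contacts. Therefore

$$\dot{\mathcal E}\le C\mathcal E+(\dot R+C_1Z)\sum_i\chi_i'E_i .$$

For a given $t$, choose $R(s)=C_1\int_s^tZ$. The last term vanishes. The initial energy per cell is bounded, so

$$\mathcal E(t)\le C\,\mathcal E(0)\le C[1+R(0)]^2.$$

With $\mathbf q_0=\mathbf q_i(t)$, the bound on small squares also gives $|\mathbf c_i|^2+N_i^2\le C\mathcal E(t)$. Hence $Z(t)\le C(1+\int_0^tZ)$. Gronwall's inequality bounds all speeds and local densities uniformly.

*Step 2: locality.* Label each disk by its initial cell $(j,l)$. By Step 1, displacements in $\mathbf q$ are bounded. The right side of Eq. (14) for one cell therefore involves only cells within a fixed distance, and it is uniformly Lipschitz in their variables.

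Take two periodic solutions, possibly of different periods. Let $\delta_{jl}$ be the largest difference of their variables $(\mathbf q,\boldsymbol\pi)$ in cell $(j,l)$, and put $D=\sup_{j,l}2^{-|j|-|l|}\delta_{jl}$. Then $D(t)\le D(0)+C\int_0^tD$, so

$$D(t)\le C\,D(0).\tag{16}$$

The quantity $D(0)$ is at most a constant times the same weighted distance between the initial positions and velocities. Periodic data are dense for this distance. Equation (16) thus proves convergence as the box grows, and it remains valid in the limit.

Let $\omega_j$ collect the initial data of column $j$, with cell $l$ weighted by $2^{-|l|}$. These variables are independent, and their common law has full support on a compact connected space. Let $\mathbf f$ be Eq. (3) for $L=1$, evaluated at time $t$. It is a Lipschitz function of the disks from a fixed finite set of cells, and so it is Lipschitz in $\omega$ by Eq. (16). Translation symmetry along $x$ gives Eq. (4).

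*Step 3: reversals.* Consider states at time $t$ with a period of one cell. Gather the disks into two groups of coincident centres near a height where $AB\ne0$. Separate the groups by a short vector along $(1,\pm1)$, and give every disk the peculiar velocity $(c,0)$. Periodic images do not touch, and images at other heights miss the strip.

For a short enough separation the elastic force dominates the dashpot, so the average stress has sign $\mp$. Large $|c|$ gives $\delta v$ either sign without changing the stress. Evolve these four states backward to time zero. They yield admissible periodic initial data as soon as $V$ exceeds their largest initial speed. ∎

**Proof of Theorem 3.** If the exact relation holds, then $\langle e^{-\beta p}\rangle=1$ and the finite measure $e^{-\beta p/2}P(dp)$ is symmetric. After normalization it is a compound Poisson law with jump measure $e^{-\beta x/2}\nu$. Such a law determines its jump measure, so

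$$\nu(dx)=e^{\beta x}\nu(-dx).\tag{17}$$

If instead $J(-u)-J(u)=\beta u$ near zero, then $K(z)=K(-\beta-z)$ near $-\beta/2$. Uniqueness of Laplace transforms again gives Eq. (17). It suffices to contradict this equation.

*Case (a).* Let $\rho(y)\,dy$ be the time that the pulse $F$ spends in $dy$. Equal masses make this function the same for all pairs. By Eq. (8), the odd part of $\nu$ is the multiplicative convolution of the odd parts of the measures of $gg_0$ and of $F$. Hence

$$\int_0^\infty x^\alpha[\nu(dx)-\nu(-dx)]=M(\alpha)\,\Phi(\alpha),\tag{18}$$

whenever the following two integrals converge absolutely:

$$M(\alpha)=\int_{g_0>0}d\theta\int_0^\infty dg\;g\,(gg_0)^\alpha\,[\psi(g,\theta)-\psi(g,-\theta)],$$

$$\Phi(\alpha)=\int_0^\infty y^\alpha[\rho(y)-\rho(-y)]\,dy .$$

The bracket in $M$ vanishes at $\theta=0$ and $\theta=\pi/2$, which are the zeros of $g_0$. It is therefore bounded by $|g_0|$ times a bounded, rapidly decreasing function of $g$. So $M$ converges absolutely for $-2<\alpha\le1$.

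The pulse solves $\mu\ddot F+\gamma\dot F+YF=0$ over half an oscillation period, with $F(0)=\gamma$ and $F(t_c)=-e_r\gamma$. It has exactly one zero, at which $\dot F<0$ and $\ddot F=-\gamma\dot F/\mu$. Near $y=0$ we have $\rho=-1/\dot F$, and thus

$$\rho'(0)=\frac{\ddot F}{\dot F^3}=-\frac{\gamma}{\mu\dot F^2}<0 .$$

It follows that $\Phi$ converges absolutely and is continuous on $(-2,1]$, and that it tends to $-\infty$ as $\alpha\downarrow-2$. At the other end, $\Phi(1)=\int F\,ds=(1+e_r)\mu>0$. So $\Phi$ vanishes at some $\alpha_0\in(-2,1)$.

The left side of Eq. (18) then vanishes at $\alpha_0$, whatever the collision statistics. Under Eq. (17), however, the measure in that integral is $(e^{\beta x}-1)\nu(-dx)$, which has one sign. It must be zero. Then $\nu$ is symmetric and the mean power vanishes, a contradiction.

*Case (b).* The truncated pulse is never negative. The time it spends in $0<F<y$ is at most $Cy$, and is asymptotic to $\rho(0^+)y$ with $\rho(0^+)>0$. Since $M(-1)$ converges absolutely, dominated convergence gives

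$$\lim_{\varepsilon\to0}\frac{\nu((0,\varepsilon))-\nu((-\varepsilon,0))}{\varepsilon}=\sum_{\text{pair types}}\rho(0^+)\,M(-1).$$

Equation (17) bounds the numerator in magnitude by $(e^{|\beta|\varepsilon}-1)\,\nu((-\varepsilon,0))=o(\varepsilon)$, so the limit would be zero. But for $g_0>0$, evenness gives

$$\int_0^\infty[H_\theta(g-g_0)-H_{-\theta}(g+g_0)]\,dg=\int_0^{g_0}[H_\theta(g)+H_{-\theta}(g)]\,dg>0 .$$

Hence $M(-1)>0$ for every pair type, a contradiction. ∎
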